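\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
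\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\Bbbk}
\newcommand{\rH}{\widetilde H}
\numberwithin{equation}{section}

\title{A homological Helly theorem and the topology\\ of common adapted bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The families of flats of a matroid that admit a common adapted basis form a
simplicial complex. We prove that in rank $r$ every induced subcomplex has
vanishing homology in degrees at least $\max\{2r-2,\lfloor r^2/4\rfloor\}$,
and that this bound is optimal for every $r\ge2$. The colorful Helly number
for adapted bases is also quadratic, although the ordinary Helly number is
$r+1$. For vector spaces we compute the homology of every link and find it
concentrated in one degree, which gives a local form of Rognes' connectivity
conjecture for fields. Finally, we identify the homology of the whole complex
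of a finite matroid with a summand of $\Tor$ over its Orlik--Solomon algebra.
This characterizes the matroids all of whose flats satisfy Rognes' bound on
homology.
\end{abstract}

\section{Introduction}

The nerve of a finite family of convex sets in $\mathbb R^n$ has no reduced
homology in degrees $n$ and above. Helly's theorem is the first consequence of
this fact, and the colorful Helly theorem is another \cite{KalaiMeshulam}. In
this paper we establish the corresponding homological statement for adapted
bases of a matroid.

Let $M$ be a matroid of finite rank $r\ge2$ on a possibly infinite set $E$. A
basis $B$ is \emph{adapted} to a flat $F$ if $B\cap F$ spans $F$. The
\emph{common basis complex} $\CB(M)$ has a vertex for each flat other than the
least and the greatest. Its faces are the sets of such flats to which one basis
is adapted. For a family $\cF$ of vertices, $\CB(M)[\cF]$ denotes the induced
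subcomplex. Jafari and Kaveh \cite{JK}, extending a theorem of Klyachko on
subspaces \cite{Klyachko}, proved that the minimal nonfaces of $\CB(M)$ have at
most $r+1$ vertices. The analogy with convex sets suggests that induced
subcomplexes have no homology from degree $r$ on. The true threshold is
\[
 f(r)=\max\left\{2r-2,\ \left\lfloor\frac{r^2}{4}\right\rfloor\right\}.
\]

\begin{theorem}[Homological Helly theorem]\label{main}
For every matroid $M$ of rank $r\ge2$ and every family $\cF$ of vertices of
$\CB(M)$,
\[
 \rH_i\bigl(\CB(M)[\cF];\mathbb Z\bigr)=0\qquad\text{for all }i\ge f(r).
\]
The number $f(r)$ is optimal for every $r\ge2$, already for subspaces of an
$r$-dimensional vector space over any prescribed field.
\end{theorem}

The quadratic growth is also visible in the colorful Helly theorem.

\begin{corollary}\label{colorful}
Let $\cF_1,\dots,\cF_m$ be nonempty families of flats of $M$, with $m>f(r)$.
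If every choice of one flat from each family has a common adapted basis, then
one of the families has a common adapted basis. For $r\ge7$, the required
number $\lfloor r^2/4\rfloor+1$ of families is optimal.
\end{corollary}

In \cite{JK}, the Helly theorem gives a splitting criterion for tropical toric
vector bundles on projective space. Its colorful version gives one on products.

\begin{corollary}\label{products}
A toric or tropical toric vector bundle of rank $r$ on a product of more than
$f(r)$ fans is split on at least one factor. For $r\ge7$, this bound is optimal
already for toric vector bundles on products of smooth projective surfaces.
\end{corollary}

The complex $\CB(V)$ of a free module $V$ of rank $r$ was introduced by Rognes
\cite{Rognes} in algebraic $K$-theory. He conjectured that it is
$(2r-4)$-connected over local rings and Euclidean domains. Miller, Patzt and
Wilson proved this for fields \cite{MPW}. Our proof of Theorem~\ref{main} allows
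us to extend their theorem to the link of every face, and the answer explains
both terms in $f(r)$.

Let $V$ be a vector space of dimension $r$. The link of a face $\sigma$ is a
cone unless $D=\sigma\cup\{0,V\}$ is closed under sums and intersections. In the
latter case, let $(F_p)_{p\in\Pi}$ be the join-irreducible elements of $D$, with
$\Pi$ ordered by inclusion. Let $F_p^-$ be the unique element of $D$ covered by
$F_p$, and put $V_p=F_p/F_p^-$.

\begin{theorem}[Homology of links]\label{links}
The link of $\sigma$ in $\CB(V)$ has the integral homology of the join of the
complexes $\CB(V_p)$, $p\in\Pi$, and the discrete sets $\Hom(V_q,V_p)$, one for
each covering relation $p\lessdot q$. Its reduced homology is free, nonzero, and
concentrated in degree
\[
 2\bigl(r-|\Pi|\bigr)+c(\Pi)-1,
\]
where $c(\Pi)$ is the number of covering relations of $\Pi$.
\end{theorem}

The last part of the paper concerns the whole complex of a general matroid.
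Br\"uck, Piterman and Welker \cite{BPW} observed that Rognes' bound fails for
uniform matroids. We identify the obstruction. For a finite simple matroid, the
Orlik--Solomon algebra $A$ over a field $\kk$ is graded by flats and by degree.
Write $\Tor^A_p(\kk,\kk)_{F,d}$ for the component with flat $F$ and internal
degree $d$. A \emph{decomposition} of $M$ is a set $\{F_1,\dots,F_s\}$ of
nonempty flats whose join is $E$ and whose ranks add up to $r$. We allow $s=1$,
and put $\CB(M)=\{\varnothing\}$ in rank one.

\begin{theorem}[Homology of the common basis complex]\label{tor}
For every finite simple matroid $M$ of rank $r\ge1$ and every field $\kk$,
\[
 \Tor^A_p(\kk,\kk)_{E,r}\;\cong
 \bigoplus_{\{F_1,\dots,F_s\}}\ \bigoplus_{i_1+\dots+i_s=p+r-3s}\
 \bigotimes_{j=1}^s\rH_{i_j}\bigl(\CB(M|F_j);\kk\bigr),
\]
where the first sum runs over the decompositions of $M$.
\end{theorem}

In particular, Koszulness of $A$ forces the reduced homology of $\CB(M)$ into
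degree $2r-3$. A graphic matroid satisfies this condition on all its flats
exactly when the graph is chordal. We also compute the top Betti number and the
Euler characteristic of $\CB(M)$ for every finite matroid.

\begin{remark}
We do not determine the optimal number of families in Corollary~\ref{colorful}
for $r\le6$. Our results also leave Rognes' conjecture over $\mathbb Z$ open. It
has recently been disproved for several other Euclidean domains \cite{BMP}.
\end{remark}

\medskip
\noindent\textit{Related work.}
Rognes \cite{Rognes} showed that the full complex of a free module has no
homology above degree $2r-3$, using a filtration by partial orders. We apply the
same idea to links. The function $f(r)$ occurs in \cite[\S5.2]{JK} as a bound on
irredundant generating sets of distributive lattices, and our extremal example
deforms the one given there. Lemma~\ref{strong} is a relative version of a
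vanishing statement of Bj\"orner and Welker \cite{BW} on directed graphs.

Theorem~\ref{tor} is modeled on the relation between $\CB(V)$ and the bar complex
of the Steinberg monoid \cite{MPW}. Sums over decompositions of a similar shape
appear in the wedge decompositions of Piterman and Welker \cite{PW}. Our proof
uses the equivalence of \cite{BPW} between $\CB(M)$ and the poset of partial
decompositions, together with the atomic complex of a geometric lattice
\cite{Yuzvinsky}.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:helly} proves
Theorem~\ref{main} and the two corollaries. Section~\ref{sec:links} treats links,
and Section~\ref{sec:os} proves Theorem~\ref{tor} and its consequences.

\section*{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\section{Background on lattices and chain complexes}\label{sec:background}

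We write $\rk$ and $\cl$ for rank and closure, and $0_M$ for the least flat. For
a basis $B$, the map $S\mapsto\cl(S)$ embeds $2^B$ as a sublattice of the lattice
of flats \cite[\S2]{JK}. Its image, the \emph{apartment} of $B$, consists of the
flats to which $B$ is adapted. We identify it with $2^B$. Throughout,
sublattices are required to contain $0_M$ and $E$, and $\langle\sigma\rangle$ is
the smallest such sublattice containing $\sigma$.

An \emph{arc} on $B$ is an ordered pair $(a,b)$ of its elements. A subset $S$
\emph{respects} this arc if $b\in S$ implies $a\in S$. The arcs respected by all
members of a sublattice $D\subseteq2^B$ form a preorder $P_D$. By Birkhoff's
theorem, $D\mapsto P_D$ is an inclusion-reversing bijection between sublattices
and preorders, and $D$ consists of all sets respecting $P_D$. The preorder of
$\langle\sigma\rangle$ consists of the arcs respected by all members of $\sigma$.

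Fix a field $\kk$. A family $\cU$ of finite sets is \emph{convex} if
$X\subseteq Y\subseteq Z$ and $X,Z\in\cU$ imply $Y\in\cU$. Its chain complex
$C(\cU)$ has a generator $e_X$ of degree $|X|$ for each $X\in\cU$. The
differential is the simplicial one, with terms outside $\cU$ omitted. Put
\[
 t(\cU)=\sup\{j:H_jC(\cU)\ne0\},
\]
so that $t(\cU)=-\infty$ when $C(\cU)$ is acyclic. For a simplicial complex $K$
we have $H_jC(K)=\rH_{j-1}(K;\kk)$. We use three standard facts.

\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*,itemsep=2pt]
\item\label{C1} For families on disjoint ground sets, let $\cU\times\cU'$ consist
of the unions of a member of $\cU$ and a member of $\cU'$. Its chain complex is
$C(\cU)\otimes C(\cU')$. Hence $t(\cU\times\cU')=t(\cU)+t(\cU')$.
\item\label{C2} If $Y\ne\varnothing$ is finite, then $C(2^Y)$ is acyclic. For a
simplicial complex $K\subseteq2^Y$ we therefore have a natural isomorphism
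$H_jC(2^Y\setminus K)\cong H_{j-1}C(K)$.
\item\label{C3} An order-preserving map from $\cU$ to a poset of finite height
gives a finite filtration of $C(\cU)$. Its associated graded complex is the
direct sum of the chain complexes of the fibers. Hence $t(\cU)$ is at most the
supremum of $t$ over the fibers.
\end{enumerate}

For the nerve theorem, the crosscut theorem and Quillen's fiber lemma, see
\cite{Bjorner}.

\section{A homological Helly theorem}\label{sec:helly}

We will filter each link by the sublattices that its faces generate. The first
two lemmas bound the homology of the generating sets of a preorder. The third
transfers this bound to the generating sets of a sublattice.

For a preorder $R$ on a finite set $\Omega$, let $\cS(R)$ be the family of sets
$X$ of arcs outside $R$ such that $R\cup X$ is strongly connected.

\begin{lemma}\label{strong}
If $|\Omega|=s\ge1$, then $t(\cS(R))\le2s-2$.
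\end{lemma}

\begin{proof}
We use induction on $s$. Let $Y=\Omega^2\setminus R$. If $Y$ is empty, as it is
for $s=1$, then $\cS(R)=\{\varnothing\}$ and the claim holds. Otherwise,
by~\ref{C2}, it suffices to show that $t(2^Y\setminus\cS(R))\le2s-3$.

Send $X$ to the partition of $\Omega$ into the strong components of $R\cup X$.
This map is order-preserving. Consider a nonempty fiber, over a partition
$\Omega_1,\dots,\Omega_k$ with $k\ge2$. It equals
\[
 \cS(R|\Omega_1)\times\dots\times\cS(R|\Omega_k)\times\mathcal A.
\]
Here $\mathcal A$ consists of the sets $Z\subseteq Y$ of arcs between different
blocks for which $R\cup Z$ induces an acyclic directed graph on the blocks.

Work in the space $\{x\in\mathbb R^k:\sum x_i=0\}$, and attach the half-space
$x_i<x_j$ to each arc from $\Omega_i$ to $\Omega_j$. A set of arcs is acyclic on
the blocks exactly when its half-spaces have a common point. Let $U$ be the
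intersection of the half-spaces coming from $R$. Then $\mathcal A$ is the nerve
of the traces on $U$ of the half-spaces coming from $Y$. Their union is an open
subset of $\mathbb R^{k-1}$, so it has no reduced homology in degrees $\ge k-1$.
The nerve theorem gives $t(\mathcal A)\le k-1$.

By induction and~\ref{C1}, the value of $t$ on the fiber is at most
\[
 \sum_{i=1}^k\bigl(2|\Omega_i|-2\bigr)+k-1=2s-k-1\le2s-3.
\]
Now apply~\ref{C3}.
\end{proof}

For the next two lemmas, fix sublattices $D\subseteq D'$ of an apartment $2^B$.
Put $P=P_D$ and $P'=P_{D'}$, so that $P'\subseteq P$. Define
\begin{align*}
 \cG&=\{X\subseteq P\setminus P':P'\cup X\text{ has transitive closure }P\},\\
 \cT(D,D')&=\{\tau\subseteq D'\setminus D:\langle D\cup\tau\rangle=D'\}.
\end{align*}
Let $\Omega_p$, $p\in\Pi$, be the equivalence classes of $P$, where $\Pi$ has the
partial order induced by $P$.

\begin{lemma}\label{generation}
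A set $X\subseteq P\setminus P'$ belongs to $\cG$ if and only if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=1pt]
\item $P'\cup X$ is strongly connected on each $\Omega_p$, and
\item $P'\cup X$ meets $\Omega_p\times\Omega_q$ whenever $p\lessdot q$.
\end{enumerate}
Moreover, $t(\cG)\le f(r)$.
\end{lemma}

\begin{proof}
A path in $P$ between two elements of $\Omega_p$ stays in $\Omega_p$. When
$p\lessdot q$, a path from $\Omega_p$ to $\Omega_q$ uses an arc of
$\Omega_p\times\Omega_q$. So (a) and (b) are necessary. They are sufficient
because the covering relations generate the order on $\Pi$.

For $p<q$ put $Y_{pq}=(\Omega_p\times\Omega_q)\setminus P'$. By the first part,
$\cG$ is the product of the families $\cS(P'|\Omega_p)$ and of one family for each
pair $p<q$. The latter is $2^{Y_{pq}}\setminus\{\varnothing\}$ if $p\lessdot q$
and $P'$ misses $\Omega_p\times\Omega_q$, and is $2^{Y_{pq}}$ otherwise. These two
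families have $t=1$ and $t\le0$, respectively.

Put $k=|\Pi|$. The Hasse diagram of $\Pi$ has no triangles, so Mantel's theorem
gives $c(\Pi)\le k^2/4$. By Lemma~\ref{strong},
\[
 t(\cG)\le2(r-k)+c(\Pi)\le\left\lfloor2(r-k)+\frac{k^2}4\right\rfloor.
\]
By convexity, the right side is largest at $k=1$ or $k=r$. Its values there are
$2r-2$ and $\lfloor r^2/4\rfloor$.
\end{proof}

Call a subset $Y\subseteq D'\setminus D$ \emph{sufficient} if, for every
$X\subseteq P\setminus P'$ with $X\notin\cG$, some member of $Y$ respects all arcs
of $X$. The set $D'\setminus D$ is itself sufficient. Indeed, the transitive
closure of $P'\cup X$ corresponds to a sublattice of $D'$ strictly containing $D$.

\begin{lemma}\label{duality}
The complexes $C(\cT(D,D'))$ and $C(\cG)$ have isomorphic homology. If $Y$ is
sufficient, the inclusion
\[
 C\bigl(\cT(D,D')\cap2^Y\bigr)\longrightarrow C\bigl(\cT(D,D')\bigr)
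\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
If $D=D'$, all these families equal $\{\varnothing\}$. Suppose $D\ne D'$, and let
$Y$ be sufficient. Then $Y$ and $P\setminus P'$ are nonempty. For an arc
$\alpha\in P\setminus P'$, let $Y_\alpha$ be the set of members of $Y$ respecting
$\alpha$. The set $D\cup\tau$ fails to generate $D'$ exactly when all members of
$\tau$ respect one such arc. Thus
\[
 N_Y:=2^Y\setminus\cT(D,D')=\bigcup_{\alpha\in P\setminus P'}2^{Y_\alpha}.
\]

Let $X$ be a nonempty set of these arcs. If $X\in\cG$, a member of $D'$ respecting
$X$ respects $P$, and so lies in $D$. Hence $\bigcap_{\alpha\in X}Y_\alpha$ is
empty. If $X\notin\cG$, this intersection is nonempty by sufficiency. The
displayed cover by simplices therefore has nerve
$2^{P\setminus P'}\setminus\cG$, whatever the choice of $Y$.

By the nerve theorem and its naturality, $N_Y$ is homotopy equivalent to this
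nerve, and $N_Y\subseteq N_{D'\setminus D}$ is a homotopy equivalence. Both
assertions follow from~\ref{C2}.
\end{proof}

The following example will give the quadratic lower bounds.

\begin{example}\label{grid}
Let $r\ge4$, $a=\lfloor r/2\rfloor$ and $b=\lceil r/2\rceil$. Let $V$ have basis
$\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b$. For a scalar $c$, put
\[
 H_{ij}(c)=\operatorname{span}\bigl(\{\xi_i+c\eta_j\}\cup\{\eta_l:l\ne j\}\bigr).
\]
Choose a scalar $c_{ij}$ for every pair $(i,j)$. The vectors $\eta_j$ and
$\xi_i'=\xi_i+\sum_jc_{ij}\eta_j$ form a basis adapted to all the subspaces
$H_{ij}(c_{ij})$. Up to scaling it is the only such basis, since
\[
 \bigcap_jH_{ij}(c_{ij})=\operatorname{span}(\xi_i'),\qquad
 \bigcap_i\bigcap_{l\ne j}H_{il}(c_{il})=\operatorname{span}(\eta_j).
\]
It is not adapted to $H_{ij}(c)$ for any $c\ne c_{ij}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
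Homology commutes with directed unions, so we may assume that $\cF$ is finite. By
the universal coefficient theorem, it then suffices to prove vanishing over every
field $\kk$. Choose an adapted basis for each face of $\CB(M)[\cF]$. Let $K$ be the
finite subcomplex of $\CB(M)$ whose faces lie in one of the chosen apartments.
Then $K[\cF]=\CB(M)[\cF]$.

We first show that $t(\lk_K\sigma)\le f(r)$ for every face $\sigma$ of $K$. Put
$D=\langle\sigma\rangle$. Every apartment containing $\sigma$ contains $D$. So the
link is a cone unless $D=\sigma\cup\{0_M,E\}$. In that case, consider the
order-preserving map $\tau\mapsto\langle\sigma\cup\tau\rangle$ on the link. Each
value $D'$ lies in a chosen apartment, so the fiber over it is all of $\cT(D,D')$.
Lemmas~\ref{generation} and~\ref{duality}, together with~\ref{C3}, give the bound.

Next we show that $t(\lk_{K[W]}\sigma)\le f(r)$ for every vertex set $W$ and every
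face $\sigma\subseteq W$, by descending induction on $W$. Let
$v\in W\setminus\sigma$. If $\sigma\cup\{v\}$ is not a face, deleting $v$ leaves the
link unchanged. Otherwise there is an exact sequence
\[
 H_jC\bigl(\lk_{K[W]}(\sigma\cup\{v\})\bigr)\longrightarrow
 H_jC\bigl(\lk_{K[W\setminus v]}\sigma\bigr)\longrightarrow
 H_jC\bigl(\lk_{K[W]}\sigma\bigr),
\]
whose outer terms vanish for $j>f(r)$. Taking $W=\cF$ and $\sigma=\varnothing$
proves the vanishing statement.

For optimality, let $V$ be a vector space of dimension $r$. Then
$\rH_{2r-3}(\CB(V))\ne0$; see Example~\ref{complete-graph} below. This settles the
cases where $f(r)=2r-2$, which include $r\le7$. For $r\ge4$, let $\cF$ consist of the
$2ab$ subspaces $H_{ij}(0)$ and $H_{ij}(1)$. By Example~\ref{grid}, each choice of
one subspace from every pair is a maximal face of $\CB(V)[\cF]$. These faces
triangulate the boundary of an $ab$-dimensional cross-polytope. Its fundamental
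cycle is supported on maximal faces, so it is not a boundary. It has degree
$ab-1=\lfloor r^2/4\rfloor-1$.
\end{proof}

\begin{remark}
The proof of vanishing only uses that the apartments are Boolean sublattices of
rank $r$ in one lattice, with the same least and greatest elements. It therefore
applies to the common basis complex of a free module of rank $r$ over any nonzero
commutative ring.
\end{remark}

By the topological colorful Helly theorem \cite{KalaiMeshulam},
Theorem~\ref{main} implies the first assertion of Corollary~\ref{colorful}. There is
also a short direct argument, which we give.

\begin{proof}[Proof of Corollary~\ref{colorful}]
Choose $F_i\in\cF_i$ so that $D=\langle F_1,\dots,F_m\rangle$ has as many elements
as possible. This lattice lies in an apartment. By \cite[Lemmas 5.4 and 5.6]{JK}, a
family of nonempty proper subsets of an $r$-set, none of which is generated by the
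others under union and intersection, has at most $f(r)$ members. After renumbering,
we therefore have $D=\langle F_1,\dots,F_{m-1}\rangle$. For any $G\in\cF_m$, the
lattice $\langle F_1,\dots,F_{m-1},G\rangle$ contains $D$, and so equals $D$ by
maximality. Hence $\cF_m\subseteq D$.

For optimality, take Example~\ref{grid} over $\mathbb C$ and the
$\lfloor r^2/4\rfloor$ families
\[
 \cF_{ij}=\{H_{ij}(0),H_{ij}(1),H_{ij}(2)\}.
\]
They satisfy the hypothesis. None has a common adapted basis, because its members
give three distinct lines in a two-dimensional subquotient of $V$. Finally,
$f(r)=\lfloor r^2/4\rfloor$ for $r\ge7$.
\end{proof}

A point $w$ of the Bergman fan of a finite loopless matroid determines the flag of
flats $\{e:w_e\ge\lambda\}$, $\lambda\in\mathbb R$. A tropical toric vector bundle on a
fan $\Sigma$ is a map $\Phi$ from $|\Sigma|$ to the Bergman fan with the following
property. For each cone there is a basis $B$ adapted to the flags of all its image
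points, and the coordinates $\Phi_b$, $b\in B$, are integral linear on the cone. The
bundle is \emph{split} if one basis is adapted to the flags of the whole image
\cite{KavehManon}. Toric vector bundles have the same description, with subspaces in
place of flats \cite{Klyachko}.

\begin{proof}[Proof of Corollary~\ref{products}]
Let $\Sigma=\Sigma_1\times\dots\times\Sigma_m$. Let $\cF_i$ consist of $E$ and the
flats in the flags of the rays of $\Sigma_i$. Rays from different factors span a
cone. So Corollary~\ref{colorful} gives an index $i$ for which $\cF_i$ lies in an
apartment.

Let $x$ lie in a cone of $\Sigma_i$ with basis $B$. The vector $(\Phi_b(x))_{b\in B}$
is a nonnegative combination of the corresponding vectors for the rays of the cone.
Hence each set $\{b:\Phi_b(x)\ge\lambda\}$ respects every arc respected by the flags
of these rays. The flag of $\Phi(x)$ thus lies in $\langle\cF_i\rangle$, and the bundle
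is split on $\Sigma_i$.

For optimality, take one copy of the hexagonal fan of the del Pezzo surface of degree
six for each pair $(i,j)$. Give three pairwise nonadjacent rays the flags
$0\subset H_{ij}(c)\subset V$, $c=0,1,2$, and give the other rays the trivial flag. A
cone of the product contains at most one nontrivial ray from each factor. By
Example~\ref{grid} and Klyachko's classification, these data define a toric vector
bundle. It is split on no factor.
\end{proof}

\section{Links in the common basis complex}\label{sec:links}

We first reduce each link to a much smaller complex, for an arbitrary matroid. For a
vector space, this smaller complex turns out to be a join.

\subsection{Elementary flats}

Let $\sigma$ be a face of $\CB(M)$ such that $D=\sigma\cup\{0_M,E\}$ is a sublattice.
Define $\Pi$, $F_p$ and $F_p^-$ as in the introduction. For $p\lessdot q$, put
\[
 F_{pq}=\bigvee\{F_u:u<q,\ u\ne p\}.
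\]

\begin{definition}
A flat $G$ is \emph{elementary of type $p$} if $F_p^-\subsetneq G\subsetneq F_p$. For
$p\lessdot q$, it is \emph{elementary of type $(p,q)$} if
\[
 G\wedge F_q^-=F_{pq},\qquad G\vee F_q^-=F_q.
\]
\end{definition}

In an apartment containing $D$, the poset $\Pi$ indexes the classes $\Omega_p$ of
$P_D$. We have $F_p=\Omega_{\le p}$ and $F_p^-=\Omega_{<p}$, the unions of the
indicated classes. The elementary flats in this apartment are therefore
\begin{equation}\label{elementary}
 \Omega_{<p}\cup U\quad(\varnothing\ne U\subsetneq\Omega_p),
 \qquad\text{and}\qquad
 \Omega_{\le q}\setminus\Omega_p\quad(p\lessdot q).
\end{equation}
None of them lies in $D$, and each has only one type.

\begin{proposition}\label{reduction}
Let $L$ be the link of $\sigma$ in $\CB(M)$, and let $L_0$ be the subcomplex induced on
its elementary vertices. The inclusion $L_0\subseteq L$ induces an isomorphism on
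reduced integral homology.
\end{proposition}

\begin{proof}
It suffices to prove this over every field. Filter both complexes using the map
$\tau\mapsto\langle\sigma\cup\tau\rangle$. The fibers over a lattice $D'$ are
$\cT(D,D')\cap2^Y$ and $\cT(D,D')$, where $Y$ is the set of elementary flats in $D'$.
By~\ref{C3} and Lemma~\ref{duality}, we need only show that $Y$ is sufficient.

Work in an apartment containing $D'$, and let $X\notin\cG$. One of the two conditions
of Lemma~\ref{generation} fails. If (a) fails on $\Omega_p$, some nonempty proper subset
$U\subset\Omega_p$ respects all arcs of $P'\cup X$ inside $\Omega_p$. Then
$G=\Omega_{<p}\cup U$ respects all of $P'\cup X$. If (b) fails for $p\lessdot q$, take
$G=\Omega_{\le q}\setminus\Omega_p$. This set respects every arc of $P$ outside
$\Omega_p\times\Omega_q$, and hence all of $P'\cup X$. In both cases $G$ is elementary,
lies in $D'$, and respects $X$.
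\end{proof}

\subsection{Vector spaces}

\begin{proof}[Proof of Theorem~\ref{links}]
The elementary subspaces of type $p$ correspond to the vertices of $\CB(V_p)$. Those of
type $(p,q)$ correspond to the splittings of
\[
 0\longrightarrow F_q^-/F_{pq}\longrightarrow F_q/F_{pq}\longrightarrow V_q
 \longrightarrow0.
\]
Since $F_q^-/F_{pq}\cong V_p$, they are in bijection with $\Hom(V_q,V_p)$. We claim that
$L_0$ is the join in the theorem.

By~\eqref{elementary}, a face of $L_0$ has at most one vertex of each type $(p,q)$. Its
vertices of type $p$ form a face of $\CB(V_p)$. So $L_0$ is contained in the join.

Conversely, choose a basis of each $V_q$ and a subspace $G_{pq}$ of each type $(p,q)$.
Computing in a basis adapted to $D$ shows that
\[
 F_q^-\longrightarrow\bigoplus_{p\lessdot q}F_q^-/F_{pq}
\]
is surjective. Each chosen basis vector of $V_q$ therefore has a lift to $F_q$ that lies
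in $G_{pq}$ for all $p\lessdot q$ simultaneously. By induction on $q$, the lifts from the
spaces $V_u$ with $u\le q$ span $F_q$. There are $r$ lifts in all, so they form a basis
adapted to $D$. This basis is adapted to $G_{pq}$, which is spanned by $F_{pq}$ and the
lifts from $V_q$. It is also adapted to the preimage of every coordinate subspace of
$V_q$. This proves the claim.

By \cite{MPW} and \cite[Corollary 1.2]{BPW}, $\CB(V_p)$ is homotopy equivalent to a wedge
of spheres of dimension $2\dim V_p-3$. The wedge is nontrivial by
Example~\ref{complete-graph}. When $\dim V_p=1$ it is the empty sphere, which does not
affect the join. Each set $\Hom(V_q,V_p)$ has at least two elements. Hence $L_0$ is a
nontrivial wedge of spheres of dimension
\[
 \sum_{p\in\Pi}(2\dim V_p-2)+c(\Pi)-1.
\]
Now apply Proposition~\ref{reduction}.
\end{proof}

The term $2r-2$ in $f(r)$ comes from the one-element poset $\Pi$. The term
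$\lfloor r^2/4\rfloor$ comes from the two-level poset on $r$ elements whose Hasse diagram
is a balanced complete bipartite graph.

\section{Common bases and the Orlik--Solomon algebra}\label{sec:os}

This section is independent of Sections~\ref{sec:helly} and~\ref{sec:links}. Since
$\CB(M)$ depends only on the lattice of flats, we take $M$ to be simple. We also take it
to be finite. A nonempty set $S\subseteq E$ is \emph{connected} if $M|S$ is a connected
matroid.

\subsection{A model on the ground set}

For $r\ge2$, let $\Sep(M)$ be the family of subsets of $E$ that are not both connected and
spanning. A spanning subset of a disconnected spanning set meets each of its components,
and so is disconnected. Thus $\Sep(M)$ is a simplicial complex.

\begin{proposition}\label{model}
For $r\ge2$, the complexes $\CB(M)$ and $\Sep(M)$ are homotopy equivalent. In particular,
$\CB(M)$ is $(r-2)$-connected.
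\end{proposition}

\begin{proof}
Let $\PD(M)$ consist of the nonempty sets $\{F_1,\dots,F_s\}$ of nonempty proper flats with
$\rk(\bigvee F_j)=\sum\rk(F_j)$. Put $\pi\le\pi'$ if each member of $\pi$ lies in a member of
$\pi'$. By \cite[Corollary 1.3 and \S3.2]{BPW}, this poset is homotopy equivalent to
$\CB(M)$.

Send a nonempty face $S$ of $\Sep(M)$ to the set of closures of its components. This is an
order-preserving map to $\PD(M)$. For $\pi=\{F_1,\dots,F_s\}$, the restriction of $M$ to
$\bigcup F_j$ is the direct sum of the $M|F_j$. So the preimage of $\PD(M)_{\le\pi}$ consists
of all nonempty subsets of $\bigcup F_j$, and is contractible. Quillen's fiber lemma gives
the equivalence.

Finally, $\Sep(M)$ contains every set with at most $r$ elements, since a basis is
disconnected. It is therefore $(r-2)$-connected.
\end{proof}

\begin{example}\label{complete-graph}
For the cycle matroid $M$ of the complete graph $K_{r+1}$, $\Sep(M)$ is the complex of
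graphs on $r+1$ vertices that are not $2$-connected. It is a wedge of $(r-1)!$ spheres of
dimension $2r-3$ \cite{BBLSW}. This matroid is representable in any vector space $V$ of
dimension $r$, and taking spans embeds $\PD(M)$ in $\PD(V)\simeq\CB(V)$. Both posets have
dimension $2r-3$ \cite{BPW}, so the embedding is injective on homology in that degree. Hence
$\rH_{2r-3}(\CB(V))\ne0$.
\end{example}

For a nonempty flat $F$, let $Q_F$ be the chain complex of the convex family of connected
sets with closure $F$. Proposition~\ref{model} and~\ref{C2} give
\begin{equation}\label{connected-homology}
 H_j(Q_F)\cong\rH_{j-2}\bigl(\CB(M|F);\kk\bigr).
\end{equation}
This also holds when $F$ has rank one, since both sides are then $\kk$ for $j=1$ and zero
otherwise.

\subsection{The bar complex}

The Orlik--Solomon algebra $A$ is the quotient of the exterior algebra on $E$ by the
boundaries $\partial e_C$ of all circuits $C$. Dependent monomials vanish in $A$, and
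$A=\bigoplus_FA_F$, where $A_F$ is spanned by the $e_S$ with $S$ a basis of $F$. The relations
among these monomials are spanned by the elements $e_T\,\partial e_C$ for which $T\sqcup C$
spans $F$ and has $\rk(F)+1$ elements. See \cite{Yuzvinsky}.

Let $K_F$ be the chain complex of the family of all sets with closure $F$. On
$K=\bigoplus_FK_F$ define
\[
 e_S\cdot e_T=\begin{cases}
 e_S\wedge e_T,&\rk(S\cup T)=\rk(S)+\rk(T),\\
 0,&\text{otherwise}.
 \end{cases}
\]
This product is associative. The differential deletes the elements of $S$ that are not
coloops of $M|S$. When the ranks add, $M|(S\cup T)=M|S\oplus M|T$, so the Leibniz rule holds.
When they do not, both sides of that rule vanish. Thus $K$ is a differential graded algebra.

\begin{lemma}\label{atomic}
The map $K\to A$, $e_S\mapsto e_S$, is a homomorphism of differential graded algebras, where
$A$ has zero differential. It restricts to a quasi-isomorphism $K_F\to A_F$ for every flat $F$.
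\end{lemma}

\begin{proof}
If the ranks of $S$ and $T$ do not add, these sets meet or their union is dependent. In either
case $e_Se_T=0$ in $A$, so the map is multiplicative. The presentation above identifies $A_F$
with the cokernel of the differential of $K_F$ in its lowest degree $\rk(F)$. In particular,
the map is a chain map.

For $\rk(F)\le1$ there is nothing more to prove. Otherwise, \ref{C2} and the crosscut theorem
identify $H_j(K_F)$ with $\rH_{j-2}$ of the open interval $(\varnothing,F)$ of flats. By
Folkman's theorem \cite{Folkman}, this vanishes for $j\ne\rk(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tor}]
Consider the part of the normalized bar complex of $K$ given by
\[
 \mathsf B(K)=\bigoplus_{(F_1,\dots,F_s)}K_{F_1}[1]\otimes\dots\otimes K_{F_s}[1].
\]
The sum is over ordered decompositions of $M$, and $[1]$ raises degrees by one. The
differential is the sum of the internal differential and the signed products of adjacent
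factors. Define $\mathsf B(A)$ in the same way. Filtering by $s$ and using Lemma~\ref{atomic},
we see that $\mathsf B(K)\to\mathsf B(A)$ is a quasi-isomorphism. Therefore
\begin{equation}\label{bar-tor}
 H_{p+r}\mathsf B(K)\cong\Tor_p^A(\kk,\kk)_{E,r}.
\end{equation}

Fix a total order $\prec$ on the flats, and let
\[
 \mathsf Q=\bigoplus_{F_1\prec\dots\prec F_s}Q_{F_1}[1]\otimes\dots\otimes Q_{F_s}[1].
\]
Here the sum is over decompositions, and we use only the internal differential. Discarding
disconnected sets gives chain maps $K_F\to Q_F$. Define $\Psi:\mathsf B(K)\to\mathsf Q$ as their
tensor product on the summands with $F_1\prec\dots\prec F_s$, and as zero on the others. The
internal differential preserves each summand. A nonzero product $e_S\cdot e_T$ with $S,T$
nonempty is supported on a disconnected set, and is discarded. Hence $\Psi$ is a chain map.

We show that $\Psi$ is a quasi-isomorphism. A basis of $\mathsf B(K)$ is indexed by tuples
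$(S_1,\dots,S_s)$ of nonempty sets whose ranks add up to $r$ and whose union $S$ spans $M$.
Equivalently, it is indexed by a spanning set $S$ together with an ordered partition of the set
of its components. A basis of $\mathsf Q$ is indexed by the spanning sets $S$ alone. Filter both
complexes by $|S|$. The internal differentials lower $|S|$, so the associated graded map is a
direct sum over $S$.

Suppose that $S$ has $n$ components. Its summand in the source is the complex of ordered
partitions of an $n$-set, in which the differential merges adjacent blocks. Up to a shift and
the signs of basis vectors, this is the augmented chain complex of the barycentric subdivision
of the boundary of an $(n-1)$-simplex. Its homology is one-dimensional, generated by a signed
sum of all $n!$ orderings of the components. Exactly one of these orderings is increasing for
$\prec$. So $\Psi$ sends this generator, up to sign, to the basis vector of $\mathsf Q$ indexed by
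$S$. Thus $\Psi$ is a quasi-isomorphism on associated graded complexes, and hence a
quasi-isomorphism.

By~\eqref{connected-homology}, the group $\rH_i(\CB(M|F);\kk)$ occurs in degree $i+3$ of
$H(Q_F[1])$. The theorem follows from~\eqref{bar-tor} and the K\"unneth formula.
\end{proof}

\subsection{Rognes' bound for matroids}

Recall that $A$ is \emph{Koszul} if $\Tor_p^A(\kk,\kk)$ is concentrated in internal degree $p$
for every $p$.

\begin{corollary}\label{criterion}
For a field $\kk$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
\item For every nonempty flat $F$, we have $\rH_i(\CB(M|F);\kk)=0$ unless $i=2\rk(F)-3$.
\item For every nonempty flat $F$, we have $\Tor_p^A(\kk,\kk)_{F,\rk(F)}=0$ unless $p=\rk(F)$.
\end{enumerate}
They hold if $A$ is Koszul. If they hold over every field and $r\ge2$, then $\CB(M)$ is homotopy
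equivalent to a possibly trivial wedge of spheres of dimension $2r-3$.
\end{corollary}

\begin{proof}
The component with flat $F$ of the bar complex of $A$ depends only on $M|F$, so
Theorem~\ref{tor} applies to it. Under (i), every nonzero summand has
$p=\sum_j(i_j+3-\rk F_j)=\rk(F)$. This gives (ii). The converse follows from the summand with
$s=1$.

For the last assertion, $\CB(M)$ is a complete graph when $r=2$. When $r\ge3$, it is simply
connected by Proposition~\ref{model}. By (i) for all fields, its reduced integral homology is free
and concentrated in degree $2r-3$. The Hurewicz and Whitehead theorems finish the proof.
\end{proof}

The algebra $A$ is Koszul over every field when $M$ is supersolvable \cite{Yuzvinsky}. For a complex
hyperplane arrangement, it is Koszul over $\mathbb Q$ exactly when the complement is a rational
$K(\pi,1)$ \cite{PY}. Thus Rognes' bound holds for all supersolvable matroids, and holds rationally
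for all such arrangements.

\begin{example}
The cycle matroid of a simple graph satisfies Corollary~\ref{criterion}(i) if and only if the graph
is chordal. Indeed, chordal graphs have supersolvable matroids. On the other hand, an induced cycle
of length $\ell\ge4$ is a flat isomorphic to $U_{\ell-1,\ell}$. Its complex $\Sep$ is the boundary of
a simplex, a sphere of dimension $\ell-2<2(\ell-1)-3$.
\end{example}

\subsection{The top Betti number and the Euler characteristic}

The \emph{holonomy Lie algebra} $\mathfrak h$ of $M$ is generated over $\mathbb Q$ by elements $x_e$,
$e\in E$. Its relations are $[x_e,\sum_{e'\in L}x_{e'}]=0$, for each rank two flat $L$ and each
$e\in L$. Let $\mathfrak h_{F,d}$ be the span of the brackets of length $d$ whose letters span $F$. For
a complex arrangement, $\mathfrak h$ is the rational graded Lie algebra of the lower central series of
the fundamental group of the complement \cite{Kohno}.

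Let $\mu$ be the M\"obius function of the lattice of flats. For a flat $F$, let $\psi_r(F)$ be the sum
of the $r$th powers of the roots of the characteristic polynomial of $M|F$, counted with multiplicity.

\begin{proposition}
For every finite simple matroid of rank $r\ge2$,
\[
 \dim\rH_{2r-3}\bigl(\CB(M);\mathbb Q\bigr)=\dim\mathfrak h_{E,r},
 \qquad
 \widetilde\chi\bigl(\CB(M)\bigr)=-\frac1r\sum_F\mu(F,E)\,\psi_r(F).
\]
\end{proposition}

\begin{proof}
Put $\beta(F)=\dim\rH_{2\rk(F)-3}(\CB(M|F);\mathbb Q)$. There is no homology in higher degrees, because
$\Tor_p$ vanishes in internal degrees below $p$. Theorem~\ref{tor} with $p=r$ therefore gives
\[
 \dim\Tor_r^A(\mathbb Q,\mathbb Q)_{E,r}=\sum_{\{F_1,\dots,F_s\}}\beta(F_1)\cdots\beta(F_s).
\]
The diagonal part of $\Tor^A(\mathbb Q,\mathbb Q)$ is dual to the quadratic dual of $A$, which is the
enveloping algebra of $\mathfrak h$ \cite{Yuzvinsky}. Since $\mathfrak h_{F,d}=0$ for $d<\rk(F)$, the
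Poincar\'e--Birkhoff--Witt theorem gives the same formula with $\dim\mathfrak h_{F,\rk(F)}$ in place of
$\beta(F)$. Both numbers equal one when $F$ has rank one. Induction on the rank proves the first
identity.

Let $\gamma_F=\sum(-1)^{|S|}$, summed over the connected sets with closure $F$.
By~\eqref{connected-homology}, $\gamma_E=\widetilde\chi(\CB(M))$. Take the algebra with basis $y_F$ and
product $y_Fy_G=y_{F\vee G}$, and put
\[
 Z(u)=\sum_F\mu(\varnothing,F)\,y_Fu^{\rk(F)}=\sum_{S\subseteq E}(-1)^{|S|}y_{\cl(S)}u^{\rk(S)}.
\]
Work in the ring of series in the monomials $y_Fu^d$ with $d\ge\rk(F)$, modulo those with $d>\rk(F)$.
Decomposing each $S$ into its components shows that in this quotient
\[
 Z(u)=\exp\Bigl(\sum_{F\ne\varnothing}\gamma_F\,y_Fu^{\rk(F)}\Bigr).
\]
So $\gamma_E$ is the coefficient of $y_Eu^r$ in $\log Z(u)$.

We compute this coefficient before passing to the quotient. Let $\varepsilon_F$ be the character sending
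$y_G$ to $1$ if $G\subseteq F$, and to $0$ otherwise. Then $\varepsilon_FZ(u)=\prod_\alpha(1-\alpha u)$,
where $\alpha$ runs over the roots of the characteristic polynomial of $M|F$. The coefficient of $u^r$ in
its logarithm is $-\psi_r(F)/r$. By M\"obius inversion, the functional $\sum_F\mu(F,E)\varepsilon_F$ extracts
the coefficient of $y_E$. This proves the second identity.
\end{proof}

\begin{example}
For the cycle matroid of $K_4$, the values of $\psi_3$ on the whole graph, a triangle, a perfect matching
and an edge are $36$, $9$, $2$ and $1$. The formula gives
\[
 \widetilde\chi=-\tfrac13\,(36-4\cdot9-3\cdot2+6\cdot2\cdot1)=-2,
\]
in agreement with the two $3$-spheres of Example~\ref{complete-graph}.
\end{example}

\end{document}
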